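\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Ir}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{d\Gamma}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\step}[1]{\medskip\noindent{\em #1}:}

\begin{document}
\title{Nearly Exponential Clustering for Gapped Lattice Bosons,\\[3pt]
Anharmonic Crystals and Continuum Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show, for a large class of quantum systems with unbounded interactions, that a
spectral gap forces ground state correlations at distance $R$ to decay at least
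like $\exp(-cR/(\log R)^p)$, in any dimension and uniformly in the volume. The
class contains the Bose-Hubbard model, anharmonic crystals, and continuum Bose and
Fermi gases with smooth repulsive pair potentials and no ultraviolet cutoff.
\end{abstract}

\section{Introduction}\label{sec:intro}

A gap in the excitation spectrum is expected to make ground state correlations
short ranged, whatever the degrees of freedom are. Exponential decay is a theorem
for relativistic fields \cite{fredenhagen}, and for lattice systems with bounded
interactions \cite{hastings,ns,hk}. In the lattice proof, which we use in the form
given by Nachtergaele and Sims \cite{ns}, a Gaussian filter expresses the
correlation as a time integral of a commutator, and the Lieb-Robinson bound
\cite{lr} shows that the commutator is small.

Both theorems rest on a maximal speed of propagation, and several basic models of
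many-body physics have none. Signals in bosonic lattice systems can accelerate
\cite{eg,kvs}, and a non-relativistic particle can be arbitrarily fast.
Exponential clustering is known for harmonic lattices and certain bounded
perturbations of them \cite{ce,nrss}. For models of Bose-Hubbard type, Kuwahara
and Saito \cite{ks} derived from a gap the decay $\exp(-c\sqrt R)$, up to a
logarithm in the exponent, and Yin and Lucas \cite{yl} obtained exponential decay
in one dimension. Both results assume bounds on the distribution of bosons in the
ground state. For interacting fermions in the continuum, Lieb-Robinson bounds have
been proved with an ultraviolet cutoff \cite{gnrs}, and recently without one in
one dimension \cite{lls}. Except where cluster expansions or correlation
inequalities apply, we know of no published theorem that gets more than a
stretched exponential from a gap for the Bose-Hubbard model in higher dimensions,
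for strongly anharmonic crystals, or for continuum gases.

In this paper we prove the decay $\exp(-R^{1-o(1)})$ for all three, in every
dimension and at any coupling strength. Nothing is assumed about the ground state
except that it is non-degenerate and gapped. We do not reach a pure exponential: a
power of $\log R$ is lost in the exponent.

It is easy to see why stretched exponentials arise. Cutting off the occupation
numbers at $K$ gives a velocity of order $K$ and changes the state by about
$e^{-K}$. This leads to the bound $e^{-K}+e^{-R/K}$. We avoid the first term
altogether. We only ask that the cutoff leave the gap open, for which $K$ of order
$\log R$ suffices. We then join the cut-off Hamiltonian to the original one by an
analytic family. The correlation is a bounded analytic function on a half-plane,
the argument of \cite{ns} makes it small on a ray, and the maximum principle
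carries this smallness to the physical point.

Analytic continuation of decay estimates in a coupling parameter goes back to
Penrose and Lebowitz \cite{pl}. Wang and Hazzard \cite{wh} used continuation in
the frequency for gapped ground states. Our family is modeled on Stein
interpolation \cite{stein}. The estimate that keeps the gap open is of Agmon type
\cite{agmon}. Related bounds on boson numbers in low-lying states appear in
\cite{tong,kimk}.

\section{Main Results}\label{sec:main}

Let $V$ be a finite set with a metric $d$, whose closed balls satisfy
$|\Lambda_x(\rho)|\leq N_0(1+\rho)^\nu$. Each $x\in V$ carries a separable Hilbert
space $\cH_x$, and the state space is their tensor product. For fermions the
product is graded and all terms of the Hamiltonian are even. The letters $c$ and
$C$ denote positive constants that depend only on the parameters in the
hypotheses. They never depend on $V$.

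We consider Hamiltonians of range $r\geq1$ of the form
\be\label{ham}
H=D+\sum_{x\in V}\Phi_x,\qquad D=\sum_{x\in V}D_x .
\ee
The $D_x$ are commuting self-adjoint operators, bounded below. The size of $\Phi_x$
is measured by a self-adjoint operator $G_x\geq1$, in the sense that $\Phi_x$ is
symmetric on the domain of $G_x$ and
\be\label{dom}
\|\Phi_xG_x^{-1}\|\leq1 .
\ee
By interpolation, also $\|G_x^{-1/2}\Phi_xG_x^{-1/2}\|\leq 1$. All of $D_x$,
$\Phi_x$ and $G_x$ are supported in $\Lambda_x(r)$. Sums and inequalities are meant
as quadratic forms on the form domain $\cQ$ of $D$. We assume that the forms $G_x$
are finite on $\cQ$, and that $H$ is closed and bounded below there. The bottom of
its spectrum is denoted by $E_0$.

We have three classes of models in mind.

\step{(a) Lattice bosons} Here $\cH_x=\ell^2(\mathbb{N}_0)$, $n_x=b_x^*b_x$, and
$$
H=\sum_xh_x(n_x)+\sum_{0<d(x,y)\leq r}V_{xy}n_xn_y+\sum_x\Phi_x ,
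$$
with $h_x(n)\geq cn^s-C$, $h_x(0)\leq C$ and $V_{xy}\geq0$. Each $\Phi_x$ is a
symmetric polynomial of degree at most $2\sigma$ in the $b_y,b_y^*$,
$y\in\Lambda_x(r)$, with uniformly bounded coefficients, and $0<\sigma<s$. The
repulsive Bose-Hubbard model has $s=2$ and $\sigma=1$. Its hopping amplitudes may
be complex and inhomogeneous.

\step{(b) Anharmonic crystals} Here $\cH_x=L^2(\Rl^m)$ and
$$
H=\sum_x\bigl(-\Delta_x+U_x(q_x)\bigr)+\sum_x\Phi_x(q).
$$
The potentials are real and continuous, $U_x(q)\geq c|q|^{2s}-C$, and $U_x\leq C$
on the unit ball. The function $\Phi_x$ depends on the $q_y$ with
$y\in\Lambda_x(r)$, and $|\Phi_x|\leq C\sum_{y\in\Lambda_x(r)}(1+|q_y|)^{2\sigma}$
with $0<\sigma<s$. Quartic oscillators with harmonic couplings have $s=2$ and
$\sigma=1$.

\step{(c) Continuum gases} Let $\mathbb{T}=(\Rl/\ell\Ir)^\nu$, with $\ell\geq10$
an integer. On the bosonic or fermionic Fock space over
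$L^2(\mathbb{T};\mathbb{C}^m)$, let
$$
H=\sum_i\bigl(-\Delta_i+U(y_i)\bigr)+\sum_{i<j}W(y_i-y_j).
$$
The chemical potential is included in the real function $U$. The pair potential is
even, non-negative and supported in $[-1,1]^\nu$, with $W(0)>0$. Both potentials
are of Gevrey class $s$ for some $s\geq2$, i.e., their derivatives of order $n$ are
bounded by $C^{n+1}n!^s$.

\medskip
These models share the property that large values of $G_x$ are either rare or paid
for in energy. We say that \eq{ham} satisfies a {\em large-field bound} with
exponents $p>0$ and $\delta\in[0,1]$ if there are $J,C_0\geq1$ such that
\be\label{lf}
\sum_{x\in V}G_x^{1+\delta}\,\one(G_x>Ju_x^p)\ \leq\
\frac1{80}(H-E_0)+C_0\sum_{x\in V}e^{-u_x}
\ee
for every $u:V\to[1,\infty)$ with $|u_x-u_y|\leq d(x,y)$.

\begin{theorem}[Large-Field Bound]\label{thm:lf}
Each of the models above can be written in the form \eq{ham} so that \eq{lf}
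holds, with constants independent of the volume. The exponents are
$$
{\rm (a)}\ \ p=\sigma,\ \delta>0;\qquad
{\rm (b)}\ \ p=\frac{2\sigma}{s+1},\ \delta>0;\qquad
{\rm (c)}\ \ p=s+1,\ \delta=0 .
$$
In case {\rm (c)}, $V=(\Ir/\ell\Ir)^\nu$ with the maximum metric, and an observable
localized in a region of $\mathbb{T}$ is supported on the sites within distance
$2$ of that region.
\end{theorem}

No gap is needed for Theorem \ref{thm:lf}. For the next result we assume that
$E_0$ is a simple eigenvalue, with normalized eigenvector $\Omega$, and that the
rest of the spectrum lies in $[E_0+\gamma,\infty)$ for some $\gamma>0$. For
fermions, we take $A$ and $B$ both even or both odd.

\begin{theorem}[Nearly Exponential Clustering]\label{thm:decay}
Suppose that \eq{ham} satisfies \eq{lf} and has a gap $\gamma$. Put $p'=p$ if
$\delta>0$, and $p'=p+1$ if $\delta=0$. Then, for all bounded $A$ and $B$ supported
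in sets $X$ and $Y$ with $R=d(X,Y)\geq2$,
\be\label{decay}
\bigl|\langle\Omega,AB\Omega\rangle-\langle\Omega,A\Omega\rangle
\langle\Omega,B\Omega\rangle\bigr|
\leq C|X|\,\|A\|\,\|B\|\exp\left(-\frac{cR}{(\log(|X|R))^{p'}}\right).
\ee
The constants depend only on $N_0,\nu,r,p,\delta,J,C_0$ and $\gamma$.
\end{theorem}

For fixed $X$, the exponent in \eq{decay} is of order $R/\log R$ for the
Bose-Hubbard model, $R/(\log R)^{2/3}$ for quartic crystals, and
$R/(\log R)^{s+2}$ for continuum gases.

\section{Proofs}\label{sec:proofs}

\subsection{Large fields. Proof of Theorem \ref{thm:lf}}

No quantum channel can bring the energy below $E_0$. Thus, if $\cE$ is the action
of a channel on observables,
\be\label{passive}
H-\cE(H)\leq H-E_0 .
\ee
We apply this to channels that remove large fields and rarely touch small ones.
Throughout, $\Sigma(u)=\sum_xe^{-u_x}$ and $N=N_0(1+2r)^\nu$, and the constants do
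not depend on $u$.

\step{Resetting a site} Let $L_x\geq1$ be a self-adjoint operator on $\cH_x$, and
let $w_x=cL_x^\theta$ with $\theta>0$. Suppose that for each $x$, up to an additive
constant,
$$
H=h_x+D'_x+\Psi_x+H'_x .
$$
Here $H'_x$ does not act on the site $x$, and $D'_x$, $\Psi_x$ are supported in
$\Lambda_x(2r)$. The operator $h_x\geq w_x$ acts on $\cH_x$, and
$\langle e_x,h_xe_x\rangle\leq C$ for some unit vector $e_x$. The operator
$D'_x\geq0$ commutes with $L_x$ and vanishes when the site $x$ is in the state
$e_x$. Finally,
\be\label{sub}
\pm\Psi_x\leq\Xi_x:=\epsilon h_x+\epsilon\sum_{0<d(x,y)\leq2r}w_y+C,
\qquad\epsilon=\frac1{8+12N(1+e^{2r})} .
\ee
We need two cases.
\begin{itemize}
\item[(i)] $L_x$ has integer spectrum and commutes with $h_x$ and $D$, and $\Psi_x$
changes its value by at most a fixed number $j_0$.
\item[(ii)] The model is (b), with $L_x=(1+|q_x|)^{s+1}$ and $w_x=c(1+|q_x|)^{2s}$.
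\end{itemize}
For a small $\lambda>0$, define
$$
\chi_x=\tfrac12\exp\bigl(-\tfrac12(u_x-\lambda L_x)_+\bigr),\qquad
\bar\chi_x=(1-\chi_x^2)^{1/2}.
$$
We claim that
\be\label{agmon}
\sum_x\chi_xh_x\chi_x\leq2N(H-E_0)+C\Sigma(u).
\ee

Let $\cE_x$ have the Kraus operators $\bar\chi_x$ and
$|e_x\rangle\langle f_j|\chi_x$, where $(f_j)$ is an orthonormal basis of $\cH_x$.
For fermions, $e_x$ will be the empty state, and we take the $f_j$ of definite
parity. These operators preserve $\cQ$ and commute with $H'_x$. With
$O=h_x+D'_x+\Psi_x$ we therefore have
\be\label{three}
H-\cE_x(H)=\chi_xO\chi_x-\chi_x^2\langle O\rangle_{e_x}+I,\qquad
I=O-\chi_xO\chi_x-\bar\chi_xO\bar\chi_x,
\ee
where $\langle O\rangle_{e_x}$ is the partial expectation in $e_x$.

In case (i), let $\Pi_i=\one(L_x=i)$, and let $\chi(i)$ be the value of $\chi_x$ on
its range. Then $I=\sum_{i,j}m_{ij}\Pi_i\Psi_x\Pi_j$ with
$m_{ij}=1-\chi(i)\chi(j)-\bar\chi(i)\bar\chi(j)$. Since $\chi\leq1/2$,
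$$
0\leq m_{ij}\leq(\chi(i)-\chi(j))^2\leq
4\sinh^2(\lambda|i-j|/4)\,\chi(i)\chi(j).
$$
Only $|i-j|\leq j_0$ occurs, and $\Xi_x$ commutes with the $\Pi_i$. By
Cauchy-Schwarz, $I\geq-\chi_x\Xi_x\chi_x$ when $\lambda$ is small. In case (ii) the
IMS localization formula gives
$I=-|\nabla\chi_x|^2-|\nabla\bar\chi_x|^2\geq-C\lambda^2\chi_x^2w_x$, and the same
bound follows. In both cases \eq{sub} and \eq{three} yield
\be\label{onesite}
H-\cE_x(H)\geq(1-2\epsilon)\chi_xh_x\chi_x
-3\epsilon\chi_x^2\sum_{0<d(x,y)\leq2r}w_y-C\chi_x^2 .
\ee
By considering $L_y\leq L_x$ and $L_y>L_x$ separately, we see that
$\chi_x^2w_y\leq\chi_x^2w_x+e^{2r}\chi_y^2w_y$. Moreover,
$C\chi_x^2\leq\frac14\chi_x^2w_x+C'e^{-u_x}$, because $L_x$ is bounded where
$w_x\leq4C$. By the choice of $\epsilon$, the right side of \eq{onesite}, summed
over $x$, is at least $\frac12\sum_x\chi_xh_x\chi_x-C\Sigma(u)$.

To bound the left side, divide $V$ into at most $N$ classes in which distinct
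points are more than $2r$ apart. Since $H-\cE_x(H)$ is supported in
$\Lambda_x(2r)$, the product $\cE$ of the channels in one class satisfies
$H-\cE(H)=\sum_x(H-\cE_x(H))$, with the sum taken over that class. Applying
\eq{passive} to each class proves \eq{agmon}. As $\chi_x^2=1/4$ where
$\lambda L_x\geq u_x$, we obtain
\be\label{tail}
\sum_xw_x\one(\lambda L_x\geq u_x)\leq8N(H-E_0)+C\Sigma(u).
\ee
In case (i) this also holds with $h_x$ in place of $w_x$.

\step{The lattice models} In (a), take $L_x=1+n_x$, $\theta=s$, the empty state for
$e_x$, and for $D'_x$ the density-density terms that involve $x$. In (b), take
$L_x$ as in (ii), so that $\theta=2s/(s+1)$, a fixed smooth function supported in
the unit ball for $e_x$, and $D'_x=0$. In both models $h_x$ is the on-site term
plus a constant, $\Psi_x=\sum_{y\in\Lambda_x(r)}\Phi_y$, and \eq{dom} holds with
$$
G_x=C\sum_{y\in\Lambda_x(r)}L_y^p .
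$$
Since $p<\theta$, we have \eq{sub}, and $\sum_x\Phi_x$ has relative form bound zero
with respect to $D$.

Choose $\delta\in(0,1]$ with $p(1+\delta)<\theta$. On the joint spectrum of the
$L_y$, suppose that $G_x>Ju_x^p$, and let $L_y$ be the largest value in
$\Lambda_x(r)$. Then $L_y\geq cJ^{1/p}u_x$, while $u_y\leq(1+r)u_x$. For large $J$
it follows that $\lambda L_y\geq u_y$ and $G_x^{1+\delta}\leq w_y/(640N^2)$. Each
$y$ lies in at most $N$ balls, so \eq{tail} implies \eq{lf}.

\step{The gas as a lattice system} We use the local cosine basis of Coifman and
Meyer \cite{cm}. Let $\beta$ be a real function of Gevrey class $s$, supported in
$[-\frac12,\frac32]$, such that $\beta(1-y)=\beta(y)$, and
$\beta(y)^2+\beta(-y)^2=1$ for $|y|\leq\frac12$. If $1/a\geq10$ is an integer, the
functions
$$
\sqrt{2/a}\ \beta\Bigl(\frac{y-\alpha}a\Bigr)
\cos\Bigl(\pi(k+\tfrac12)\frac{y-\alpha}a\Bigr),
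\qquad\alpha\in a\Ir/\ell\Ir,\quad k\in\mathbb{N}_0,
$$
form an orthonormal basis of $L^2(\Rl/\ell\Ir)$. Their tensor products give a basis
$e_{\alpha,k}$ on $\mathbb{T}$. We suppress the spin index. The cell size $a$ will
be small but independent of $\ell$. Until it is fixed, dependence of constants on
$a$ is shown by a subscript.

Let $\pi_x$ project onto the span of the $e_{\alpha,k}$ with
$\alpha\in x+[0,1)^\nu$. Let $\cH_x$ be the Fock space over its range, and
$n_x=\dG(\pi_x)$. A function is a combination of those $e_{\alpha,k}$ whose
supports meet its own. This gives the assertion about observables.

Define diagonal one-particle operators $\kk=1+|k|$ and
$\xi^2=\pi^2a^{-2}\sum_i(k_i+\frac12)^2$, and note that $\xi^2\geq\kk^2$. Let
$W^\flat$ be the diagonal two-particle operator with entries
$W(\alpha_1-\alpha_2)$, and set
$$
\st=-\Delta+U-\xi^2,\qquad\sv=W-W^\flat .
$$
In $\st e_{\alpha,k}$ at most one derivative falls on the cosines. A compactly
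supported function of Gevrey class $s$ has a Fourier transform bounded by
$Ce^{-c|\cdot|^{1/s}}$, and $|k_i+k_i'+1|\geq|k_i-k'_i|$. The matrix elements
therefore satisfy
\begin{align}
|\st(\alpha,k;\alpha',k')|&\leq
C_a\min(\kk,\langle k'\rangle)\,e^{-\mu|k-k'|^{1/s}},\label{tmat}\\
|W(\alpha_1,k_1,\alpha_2,k_2;\alpha'_1,k'_1,\alpha'_2,k'_2)|&\leq
C_a\,e^{-\mu|k_1-k_1'|^{1/s}-\mu|k_2-k_2'|^{1/s}},\label{wmat}
\end{align}
for some $\mu=\mu_a>0$. They vanish unless each primed cell is within distance $a$
of the corresponding unprimed one. In \eq{wmat} it is also necessary that the two
cells of each pair are within distance $1+2a$. The Schur test gives
$\|\st\kk^{-1}\|\leq C_a$. Since smooth functions have rapidly decaying
coefficients, $\xi^2$ and $-\Delta$ have the same form domain. On functions belonging
to a pair of cells, $\sv$ acts as multiplication by
$W(y_1-y_2)-W(\alpha_1-\alpha_2)=O(a)$. The supports of different pairs have
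bounded overlap, and so
\be\label{vsmall}
\|\sv\|\leq Ca .
\ee

We now have a representation \eq{ham} with $r=2$:
\begin{align*}
D&=\dG(\xi^2)+\sum_{i<j}W^\flat_{ij},\\
\Phi_x&=\tfrac12\dG(\{\pi_x,\st\})
+\tfrac14\sum_{i<j}\{\pi_x\otimes1+1\otimes\pi_x,\sv\}_{ij},\\
G_x&=\sum_{y\in\Lambda_x(2)}g_y,\qquad g_y=1+C_a\dG(\pi_y\kk)+Ca\,n_y^2 .
\end{align*}
Braces denote anticommutators. The local terms of $D$ commute because they are
diagonal in the occupation number basis. For the two-body part of $\Phi_x$,
\eq{dom} follows from \eq{vsmall}. For the one-body part, note that if $T$ is
symmetric, $M\geq 0$ and $T^2\leq M^2$, then $\pm T\leq M$ and
$T\otimes T\leq M\otimes M$. Hence $\|\dG(T)\psi\|\leq\|\dG(M)\psi\|$.

\step{High densities} Take $L_x=1+n_x$, $\theta=2$, and the empty state for $e_x$.
Let $h_x$ be the part of $D$ that involves only $x$, plus a constant. Divide the
unit cube into a fixed number of subcubes within which $W\geq W(0)/2$. Using
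$W\geq0$ and Cauchy-Schwarz, we get
$$
h_x\geq\dG(\pi_x\xi^2)+w_x,\qquad w_x=c(1+n_x)^2,
$$
with $c$ independent of $a$. Let $D'_x\geq0$ consist of the remaining terms of $D$
that involve $x$. Let $\Psi_x$ be the second quantization of
$$
\st-(1-\pi_x)\st(1-\pi_x)\qquad\mbox{and}\qquad
\sv-(1-\pi_x)^{\otimes2}\,\sv\,(1-\pi_x)^{\otimes2}.
$$
Put $\bar n_x=\sum_{y\in\Lambda_x(2)}n_y$. The bounds $\|\st\kk^{-1}\|\leq C_a$ and
\eq{vsmall} give
$$
\pm\Psi_x\leq\tfrac\epsilon2\dG(\pi_x\xi^2)+C_a\bar n_x+Ca\,\bar n_x^2 .
$$
Set $\epsilon_1=1/(80N^2(8N+1))$. We fix $a$ so small that \eq{sub} holds and that
\be\label{gh}
g_x\leq\epsilon_1h_x\quad\mbox{whenever $n_x$ is sufficiently large}.
\ee
For the remaining values of $n_x$ we have $g_x\leq\epsilon_1h_x+C$. Thus
$\sum_x\Phi_x$ has relative form bound less than one, and $H$ is closed on $\cQ$.
Case (i) applies, and
\be\label{dens}
\sum_xh_x\one(\lambda n_x\geq u_x)\leq8N(H-E_0)+C\Sigma(u).
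\ee

\step{High momenta} Now let $\chi$ be the diagonal one-particle operator with
entries $\frac12\exp(-\frac12(2u_x-\mu|k|^{1/s})_+)$ on the range of $\pi_x$, and
let $\bar\chi=(1-\chi^2)^{1/2}$. Consider the channel that loses each particle with
probability $\chi^2$: we second quantize the isometry
$f\mapsto\bar\chi f\oplus\chi f$ and discard the second factor. It conjugates
one-body operators by $\bar\chi$ and two-body operators by
$\bar\chi\otimes\bar\chi$. For two modes at equal or neighboring sites,
$$
0\leq1-\bar\chi\bar\chi'\leq\chi^2+\chi'^2
\leq2e^{1+\mu|k-k'|^{1/s}/2}\chi\chi' .
$$
The corresponding factor for two particles is at most the sum of two such terms.
By \eq{tmat}, \eq{wmat} and the Schur test,
\begin{align}
H-\cE(H)&\geq\sum_x\Bigl(\dG\bigl(\pi_x\chi^2(\xi^2-C\kk)\bigr)
-C\bar n_x\dG(\pi_x\chi^2)\Bigr)\nonumber\\
&\geq\sum_x\Bigl(\tfrac12\dG(\pi_x\chi^2\xi^2)-C'\bar n_x\dG(\pi_x\chi^2)\Bigr).
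\label{loss}
\end{align}
All operators on the right are diagonal, so we may distinguish cases.

If $\bar n_x\geq3Nu_x/\lambda$, the largest $n_y$ in $\Lambda_x(2)$ satisfies
$\lambda n_y\geq u_y$. The negative term in \eq{loss} is then at most $Ch_y$ in
size, and the sum of such terms is controlled by \eq{dens}. If
$\bar n_x<3Nu_x/\lambda$, the negative contribution of the particles with
$\xi^2\geq Cu_x$ is absorbed by half of the positive term. The others have
$|k|^{1/s}\leq Cu_x^{1/4}$, and together contribute at most
$Cu_x^2\exp(-2u_x+Cu_x^{1/4})\leq C'e^{-u_x}$. From \eq{passive} we conclude that
\be\label{mom}
\sum_x\dG\bigl(\pi_x\xi^2\one(\mu|k|^{1/s}\geq2u_x)\bigr)
\leq C_1(H-E_0)+C\Sigma(u).
\ee

To combine \eq{dens} and \eq{mom}, let $J_1\geq\max(1/\lambda,(2/\mu)^s)$ be large.
If $n_y\geq J_1u_y$, then $g_y\leq\epsilon_1h_y$ by \eq{gh}. If $n_y<J_1u_y$, then
$$
g_y\leq J_2u_y^{s+1}
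+\frac C{J_1}\dG\bigl(\pi_y\xi^2\one(|k|\geq J_1u_y^s)\bigr),
$$
where $J_2$ depends on $J_1$. Taking $J_1\geq2CC_1/\epsilon_1$, we find
$$
\sum_yg_y\one(g_y>2J_2u_y^{s+1})\leq\epsilon_1(8N+1)(H-E_0)+C\Sigma(u).
$$
Finally, if $J$ is large and $G_x>Ju_x^{s+1}$, the largest $g_y$ in $\Lambda_x(2)$
exceeds $2J_2u_y^{s+1}$, and $G_x\leq Ng_y$. Summing over $x$ costs another factor
$N$, and gives \eq{lf} with $p=s+1$ and $\delta=0$. \qed

\subsection{Continuation in the coupling. Proof of Theorem \ref{thm:decay}}

We may assume that $E_0=0$, that $\|A\|=\|B\|=1$, and that $R$ exceeds a large
constant. Let
$$
u_x=u_*+\log|X|+(\nu+2)\log\bigl(R+d(x,X)\bigr).
$$
For $R\geq\nu+2$, both $u$ and $u+R$ are admissible in \eq{lf}. By the growth
condition on $V$, we can fix a constant $u_*\geq1$ such that
$C_0\sum_xe^{-u_x}\leq\gamma/80$. We introduce two thresholds,
$$
K_x=Ju_x^p,\qquad K'_x=J(u_x+R)^p,
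$$
and the projections $P_x=\one(G_x>K_x)$ and $P'_x=\one(G_x>K'_x)$. With
$S=(H+\gamma)^{1/2}$, the large-field bound gives
\be\label{small}
\sum_xG_x^{1+\delta}P_x\leq\frac{S^2}{80},\qquad
\sum_x\langle\Omega,G_xP'_x\Omega\rangle\leq\frac{\gamma}{80}e^{-R}.
\ee

Let $M_x$ be the function of $G_x$ that equals $1$ below $K_x$, equals $G_x/K_x$
between the thresholds, and equals $K'_x/K_x$ above $K'_x$. Then
$1\leq M_x\leq\min(G_x,(1+R)^p)$. For $z\in\mathbb{C}$, define
\be\label{family}
\Phi_x(z)=\Phi_x-P_x\Phi_xP_x
+M_x^{-z/2}\bigl(P_x\Phi_xP_x-P'_x\Phi_xP'_x\bigr)M_x^{-z/2},
\ee
and $H(z)=D+\sum_x\Phi_x(z)$. With $Q_x=P_x-P'_x$ we have
\begin{align*}
\Phi_x-P_x\Phi_xP_x&=(1-P_x)\Phi_x+P_x\Phi_x(1-P_x),\\
P_x\Phi_xP_x-P'_x\Phi_xP'_x&=Q_x\Phi_xQ_x+P'_x\Phi_xQ_x+Q_x\Phi_xP'_x .
\end{align*}
By \eq{dom}, each of the five terms on the right is bounded. Hence $\Phi_x(z)$ is
an entire family of bounded operators, self-adjoint for real $z$. The first two
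terms have norm at most $K_x$. The same is true of the last three after
multiplication by $M_x^{-1/2}$ on both sides. Indeed,
$\|G_x^{1/2}Q_xM_x^{-1/2}\|^2\leq K_x$, and
$$
\|M_x^{-1/2}P'_x\|\,\|G_xQ_xM_x^{-1/2}\|\leq(K_x/K'_x)^{1/2}(K_xK'_x)^{1/2}=K_x .
$$
It follows that
\be\label{slow}
\|\Phi_x(z)\|\leq5K_x\qquad\mbox{for real }z\geq1 .
\ee

\step{The half-plane} Put $\eta=\delta$ if $\delta>0$, and
$\eta=\min\{1,\log2/(p\log(1+R))\}$ if $\delta=0$. In either case
$|M_x^{-z/2}|^2\leq M_x^\eta\leq2G_x^\delta$ for ${\rm Re}\,z>-\eta$. On this
half-plane the form $F(z)=H(z)-H$ satisfies
\begin{align}
|\langle\psi,F(z)\phi\rangle|
&\leq5\sum_x\|G_x^{(1+\delta)/2}P_x\psi\|\,\|G_x^{(1+\delta)/2}P_x\phi\|\nonumber\\
&\leq\frac1{16}\|S\psi\|\,\|S\phi\|,\label{rel}
\end{align}
by Cauchy-Schwarz and \eq{small}. For $|\zeta|=\gamma/2$, the gap gives
$\|S(H-\zeta)^{-1}S\|\leq4$. A Neumann series then shows that $\zeta$ is in the
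resolvent set of $H(z)$, and that
\be\label{res}
\|S(H(z)-\zeta)^{-1}S\|\leq16/3 .
\ee
Consequently the Riesz projection
$$
\Pi(z)=\frac1{2\pi i}\oint_{|\zeta|=\gamma/2}(\zeta-H(z))^{-1}d\zeta
$$
is analytic on the half-plane, and $\|\Pi(z)\|\leq8/3$. It has rank one, since the
same estimates hold along $H+tF(z)$, $0\leq t\leq1$. The function
$$
f(z)={\rm Tr}\,\Pi(z)AB-\bigl({\rm Tr}\,\Pi(z)A\bigr)\bigl({\rm Tr}\,\Pi(z)B\bigr)
$$
is therefore analytic for ${\rm Re}\,z>-\eta$, and $|f|\leq10$ there.

\step{The ray} Let $z\geq1$ be real. By \eq{rel} and the min-max principle, the
lowest eigenvalue of $H(z)$ is simple and lies in $[-\gamma/16,\gamma/16]$, and the
rest of the spectrum lies in $[7\gamma/8,\infty)$. Thus $f(z)$ is a truncated
correlation in a ground state with gap at least $\gamma/2$. By \eq{slow}, the
interaction terms with $d(x,X)\leq R$ have norm at most
$$
K=C(\log(|X|R))^p .
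$$
Lemma \ref{lem:bounded} below gives
\be\label{ray}
|f(z)|\leq10\rho,\qquad\rho=\min\{1,C|X|e^{-cR/K}\},\qquad z\in[1,\infty).
\ee

\step{The physical point} On the half-plane with the ray $[1,\infty)$ removed,
consider
$$
\omega(z)=\frac2\pi\,{\rm Re}\,\arcsin\frac{z+\eta}{1+\eta}.
$$
This function is harmonic and takes values between $0$ and $1$. It tends to $0$ on
the line ${\rm Re}\,z=-\eta$ and to $1$ on the ray. The function
$\log(|f|/10)-\omega\log\rho$ is subharmonic and bounded above, and its upper limit
at every finite boundary point is non-positive. By the Phragm\'en-Lindel\"of
principle it is non-positive everywhere. Since $\omega(0)\geq\eta/\pi$,
\be\label{zero}
|f(0)|\leq10\rho^{\eta/\pi}\leq C|X|e^{-c\eta R/K}.
\ee
Here $\eta/K\geq c(\log(|X|R))^{-p'}$.

It remains to compare $f(0)$ with the correlation in $\Omega$. We have
$F(0)=-\sum_xP'_x\Phi_xP'_x$, and the two inequalities in \eq{small} give
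$\|S^{-1}F(0)\Omega\|\leq\gamma^{1/2}e^{-R/2}/80$. From the resolvent identity,
$$
\Pi(0)\Omega-\Omega=\frac1{2\pi i}\oint_{|\zeta|=\gamma/2}
(\zeta-H(0))^{-1}F(0)\Omega\,\frac{d\zeta}\zeta .
$$
By \eq{res}, this vector has norm at most $e^{-R/2}$. As $\Pi(0)$ is an orthogonal
projection of rank one, it is within $2e^{-R/2}$ of $|\Omega\rangle\langle\Omega|$
in trace norm. The left side of \eq{decay} is thus at most $|f(0)|+6e^{-R/2}$, and
the theorem follows from \eq{zero}. \qed

\medskip
For \eq{ray} we needed the clustering theorem of \cite{ns,hk} with an unbounded
commuting part, as in \cite{nrss}, and with a bound on the interaction only near
$X$. We include the argument to make the dependence on $K$ explicit.

\begin{lemma}\label{lem:bounded}
Let $H'=D+\sum_x\Phi'_x$, where $\Phi'_x$ is bounded, self-adjoint and supported in
$\Lambda_x(r)$. Let $A$ and $B$ have norm one and supports $X$ and $Y$ at distance
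$R\geq9r$. Suppose that $\|\Phi'_x\|\leq K$ for $d(x,X)\leq R$, with $K\geq1$, and
that $H'$ has a non-degenerate ground state with gap at least $\gamma/2$. Then, in
that state,
$$
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\leq C|X|e^{-cR/K}.
$$
\end{lemma}

\noindent{\em Proof.\/} Conjugation by $e^{itD}$ enlarges supports by at most $2r$.
The dynamics of $H'$ is therefore $\tau_t(A)=\tilde\tau_t(e^{itD}Ae^{-itD})$, where
$\tilde\tau$ is generated by a strongly continuous time-dependent interaction. Its
terms have norms $\|\Phi'_x\|$ and supports $Z_x=\Lambda_x(3r)$. Let $C_B(Z,t)$ be
the supremum of $\|[\tilde\tau_t(O),B]\|$ over the $O$ of norm one supported in
$Z$. For fermions, $O$ has definite parity and the commutator is graded. We use the
Lieb-Robinson integral inequality, in its time-dependent form \cite{nsy,nsyf}:
$$
C_B(Z,t)\leq C_B(Z,0)+2\sum_{x:\,Z_x\cap Z\neq\emptyset}\|\Phi'_x\|
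\left|\int_0^tC_B(Z_x,t')\,dt'\right| .
$$
Starting from the $2r$-neighborhood of $X$, we iterate it $n=\lfloor R/(9r)\rfloor$
times. All sets that occur lie within distance $8rn<R$ of $X$. Hence the terms at
time zero vanish, and all the norms $\|\Phi'_x\|$ that occur are at most $K$. With
$N_1=N_0(1+6r)^\nu$ we get
$$
\|[\tau_t(A),B]\|\leq2|X|\frac{(2N_1K|t|)^n}{n!}
\leq2|X|e^{-n}\frac{|t|}T\qquad\mbox{for }|t|\leq T:=\frac n{2e^2N_1K}.
$$

Normalize the ground state energy to zero, and let
$\varphi(E)={\rm erf}(E\sqrt{T/\gamma})$. By the spectral theorem,
\be\label{filter}
\frac i\pi\int_{-\infty}^\infty e^{-\gamma t^2/(4T)}
\langle[\tau_t(A),B]\rangle\frac{dt}t
=\langle A\varphi(H')B\rangle\pm\langle B\varphi(H')A\rangle ,
\ee
where the lower sign applies to odd observables. Now $\varphi(0)=0$, and
$|1-\varphi(E)|\leq e^{-\gamma T/4}$ for $E\geq\gamma/2$. The right side of
\eq{filter} therefore differs from
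$2(\langle AB\rangle-\langle A\rangle\langle B\rangle)$ by at most
$2e^{-\gamma T/4}$. On the left side, the region $|t|\leq T$ contributes at most
$4|X|e^{-n}/\pi$. If $\gamma T\geq1$, the region $|t|>T$ contributes at most
$Ce^{-\gamma T/4}$, and the lemma follows. If $\gamma T<1$, then $R/K$ is bounded
and there is nothing to prove. \qed

\section{Applications and Generalizations}\label{sec:appgen}

The constants in \eq{decay} do not involve the volume. If the gap is bounded below
along a sequence of volumes, the estimate therefore holds in every limiting state.
In a finite system it can also be read as ordinary exponential decay, with a
correlation length at most $C(\log|V|)^{p'}$, provided that the diameter of $V$ is
at most a power of $|V|$.

In models (a) and (b), the observables may be polynomials in the $b_x,b_x^*$ or in
the $q_x$. Taking $u_y=v+d(x,y)$ in \eq{tail} shows that
$\langle\Omega,\one(\lambda L_x\geq v)\Omega\rangle\leq Ce^{-v}$ for $v\geq1$.
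Cutting such an observable off at $L_x\leq R$ thus changes the correlation by at
most $Ce^{-cR}$, and leaves a norm that is polynomial in $R$. For example, in every
non-degenerate gapped ground state of the Bose-Hubbard model,
$$
|\langle\Omega,b_x^*b_y\Omega\rangle|\leq
C\exp\left(-\frac{c\,d(x,y)}{\log d(x,y)}\right),\qquad d(x,y)\geq2 .
$$

When the $\Phi_x$ conserve the particle number, as they do in the Bose-Hubbard
model and in (c), a gap at fixed particle number is enough. Suppose that $\Omega$
has a definite particle number and minimizes $H$ on Fock space, but is known to be
non-degenerate and gapped only within its own sector. Both \eq{lf} and the family
\eq{family} restrict to that sector. The same proof then gives \eq{decay} for
number-conserving $A$ and $B$.

Two restrictions remain. First, the continuum result uses the smoothness and the
finite range of $W$, so it does not cover Coulomb forces. Second, there is the
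logarithm. The modification \eq{family} acts on the vacuum fluctuations at all of
the roughly $R^\nu$ sites near $X$, and we keep its total effect below $\gamma$.
This forces $u_x$ to be of order $\log R$. With constant thresholds one would have
to control an arbitrary gapped system under an extensive, non-self-adjoint
perturbation. Whether the gap alone implies a pure exponential in these models is
still open.

\begin{thebibliography}{99}

\bibitem{agmon} S. Agmon, {\em Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{cm} R. R. Coifman and Y. Meyer, Remarques sur l'analyse de Fourier \`a
fen\^etre, {\em C. R. Acad. Sci. Paris S\'er. I} {\bf 312} (1991), 259--261.

\bibitem{ce} M. Cramer and J. Eisert, Correlations, spectral gap and entanglement in
harmonic quantum systems on generic lattices, {\em New J. Phys.} {\bf 8} (2006), 71.

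\bibitem{eg} J. Eisert and D. Gross, Supersonic quantum communication,
{\em Phys. Rev. Lett.} {\bf 102} (2009), 240501.

\bibitem{fredenhagen} K. Fredenhagen, A remark on the cluster theorem,
{\em Commun. Math. Phys.} {\bf 97} (1985), 461--463.

\bibitem{gnrs} M. Gebert, B. Nachtergaele, J. Reschke and R. Sims, Lieb-Robinson
bounds and strongly continuous dynamics for a class of many-body fermion systems in
$\Rl^d$, {\em Ann. Henri Poincar\'e} {\bf 21} (2020), 3609--3637.

\bibitem{hastings} M. B. Hastings, Locality in quantum and Markov dynamics on
lattices and networks, {\em Phys. Rev. Lett.} {\bf 93} (2004), 140402.

\bibitem{hk} M. B. Hastings and T. Koma, Spectral gap and exponential decay of
correlations, {\em Commun. Math. Phys.} {\bf 265} (2006), 781--804.

\bibitem{kimk} D. Kim and T. Kuwahara, Entanglement area law in interacting bosons:
from Bose-Hubbard, $\phi^4$, and beyond, arXiv:2411.02157.

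\bibitem{ks} T. Kuwahara and K. Saito, Lieb-Robinson bound and almost-linear light
cone in interacting boson systems, {\em Phys. Rev. Lett.} {\bf 127} (2021), 070403.

\bibitem{kvs} T. Kuwahara, T. V. Vu and K. Saito, Effective light cone and digital
quantum simulation of interacting bosons, {\em Nat. Commun.} {\bf 15} (2024), 2520.

\bibitem{lls} M. Lemm, H. Lu and H. P. Singh, Lieb-Robinson bound for
one-dimensional continuum fermions, arXiv:2611.11655.

\bibitem{lr} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum
spin systems, {\em Commun. Math. Phys.} {\bf 28} (1972), 251--257.

\bibitem{nrss} B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Lieb-Robinson bounds
for harmonic and anharmonic lattice systems, {\em Commun. Math. Phys.} {\bf 286}
(2009), 1073--1098.

\bibitem{ns} B. Nachtergaele and R. Sims, Lieb-Robinson bounds and the exponential
clustering theorem, {\em Commun. Math. Phys.} {\bf 265} (2006), 119--130.

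\bibitem{nsyf} B. Nachtergaele, R. Sims and A. Young, Lieb-Robinson bounds, the
spectral flow, and stability of the spectral gap for lattice fermion systems,
{\em Contemp. Math.} {\bf 717} (2018), 93--115.

\bibitem{nsy} B. Nachtergaele, R. Sims and A. Young, Quasi-locality bounds for
quantum lattice systems. I, {\em J. Math. Phys.} {\bf 60} (2019), 061101.

\bibitem{pl} O. Penrose and J. L. Lebowitz, On the exponential decay of correlation
functions, {\em Commun. Math. Phys.} {\bf 39} (1974), 165--184.

\bibitem{stein} E. M. Stein, Interpolation of linear operators,
{\em Trans. Amer. Math. Soc.} {\bf 83} (1956), 482--492.

\bibitem{tong} Y. Tong, V. V. Albert, J. R. McClean, J. Preskill and Y. Su, Provably
accurate simulation of gauge theories and bosonic systems, {\em Quantum} {\bf 6}
(2022), 816.

\bibitem{wh} Z. Wang and K. R. A. Hazzard, Locality of gapped ground states in
systems with power-law-decaying interactions, {\em PRX Quantum} {\bf 4} (2023),
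020348.

\bibitem{yl} C. Yin and A. Lucas, Finite speed of quantum information in models of
interacting bosons at finite density, {\em Phys. Rev. X} {\bf 12} (2022), 021039.

\end{thebibliography}
\end{document}
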